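\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diverg}{div}

\begin{document}

\title[Energy Conservation for Vlasov--Poisson]{Energy Conservation and its Failure for Unbounded Solutions of the Vlasov--Poisson System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether a solution of the three-dimensional Vlasov--Poisson system with bounded mass, kinetic energy, potential energy and $L^p$ norm must conserve its total energy. This was recently proved for $p=\infty$. We show that for unbounded solutions the answer depends on $p$. Firstly, for either sign of the force, every renormalized solution with $p>39/25$ conserves energy. Secondly, every distributional solution with $p\ge 9/5$ is renormalized, and so conserves energy as well. Finally, in the gravitational case we construct a solution which is both renormalized and distributional, lies in $L^p$ for all $p<9/7$, and loses a positive amount of energy. Thus the question of energy conservation, as stated by Ambrosio, Colombo and Figalli, has a negative answer in general.

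\smallskip
\noindent\textsc{MSC (2020):} 35Q83 (primary); 35D30, 35Q49, 85A05.

\noindent\textsc{Keywords:} Vlasov--Poisson system, renormalized solutions, energy conservation, anomalous dissipation.
\end{abstract}

\maketitle

\section{Introduction}

Weak solutions of a conservative system need not obey the conservation laws of smooth ones. For the incompressible Euler equations the dividing line is Onsager's regularity exponent \cite{CET,Isett}, and regularity criteria of the same kind are known for collisionless plasmas \cite{BBN}. The a priori information in kinetic theory, however, is integrability. We study how much of it is needed for energy conservation in the Vlasov--Poisson system
\begin{equation}\label{VP}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=\sigma\frac{x}{|x|^3}*\rho,\qquad \rho=\int f\,dv .
\end{equation}
Here $f\ge0$ and $x,v\in\R^3$, with $\sigma=1$ for a plasma and $\sigma=-1$ for gravitation. The total energy is
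\[
H(t)=\frac12\iint|v|^2f\,dx\,dv+\frac\sigma2\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy .
\]

Global weak solutions of finite energy were constructed by Arsen'ev \cite{Ars} for bounded data, and by Horst and Hunze \cite{HH} for data in $L^p$ with $p\ge(12+3\sqrt5)/11\approx1.70$. For smaller $p$ there are the renormalized solutions of DiPerna and Lions \cite{DL88} and of Ambrosio, Colombo and Figalli \cite{ACF}. These constructions give only an energy inequality. Whether equality holds for distributional or renormalized solutions is singled out as an important open problem in \cite[Remark~2.4]{ACF}. For bounded solutions the question goes back to Lions and Perthame \cite{LP}, and Wang \cite{Wang} recently answered it affirmatively by means of Serre's compensated integrability \cite{Serre}. The underlying estimate degenerates as $\|f\|_\infty$ grows.

Two steps of our proofs have counterparts in the method by which Akramov, D\k{e}biec, Skipper and Wiedemann \cite{ADSW} treated vacuum in the compressible Euler equations. They split the error term at a density threshold which is a power of the mollification length. Where the mollified density is small, they use that $w/w^\eps$ is bounded in $L^1$ for every $w\ge0$. Our degeneracy lies at large values of the density, but we use a similar splitting and a local form of their bound.

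In Section~\ref{sec:ren} we prove energy conservation for renormalized solutions with $p>39/25=1.56$ (Theorem~\ref{thm:ren}). This range contains that of Horst and Hunze. In Section~\ref{sec:weak} we use the bound on $w/w^\eps$ to remove the renormalization hypothesis when $p\ge9/5$ (Theorem~\ref{thm:weak}).

Section~\ref{sec:counter} shows that some such integrability is necessary. For $\sigma=-1$ we construct a solution in $L^p$, for all $p<9/7$, whose energy drops (Theorem~\ref{thm:counter}). We know of no earlier example of this behaviour for renormalized solutions. We do not determine the exact threshold. For renormalized solutions the ranges $9/7\le p\le39/25$ (gravitation) and $p\le39/25$ (plasma) remain open.

\subsection{The result of Wang}
For $1<p\le\infty$ let $X_p$ be the class of $f\ge0$ for which
\[
\|f(t)\|_{L^p}+\iint(1+|v|^2)f\,dx\,dv+\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy
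\]
is essentially bounded on the time interval considered, which is $[0,T]$ until Section~\ref{sec:counter}. We call $f\in X_p$ a \emph{weak solution} if $Ef\in L^1_{\rm loc}([0,T]\times\R^6)$ and \eqref{VP} holds in distributions. We call it \emph{renormalized} if $\beta(f)$ solves the linear Vlasov equation with field $E$ for every bounded $\beta\in C^1$. In both cases $f$ has a representative which is weakly continuous on the closed time interval, and we always use it. In this notation the result of \cite{Wang} reads as follows.

\begin{theorem}[Wang]
If $f\in X_\infty$ is a weak solution, then $\rho\in L^2((0,T)\times\R^3)$ and the energy is conserved.
\end{theorem}

We shall not use this theorem, but we use its method in Lemma~\ref{lem:disp}.

\section{Preliminaries}

\subsection{Function spaces}
For $0\le\theta<1$ and $w=w(t,x)$ put
\[
[w]_\theta=\|w\|_{L^2(0,T;L^{1/(1-\theta)}(\R^3))}.
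\]
This quantity is log-convex in $\theta$. The Hardy--Littlewood--Sobolev inequality gives
\begin{equation}\label{HLS}
\int_0^T\!\!\iint\frac{w_1(t,x)w_2(t,y)}{|x-y|^2}\le C[w_1]_\theta[w_2]_{2/3-\theta},\qquad 0<\theta<\tfrac23 .
\end{equation}
For $f\in X_p$ we have $E\in L^\infty_tL^2_x$ and, by the usual kinetic interpolation \cite{Rein},
\begin{equation}\label{interp}
\rho\in L^\infty_tL_x^{(5p-3)/(3p-1)}.
\end{equation}

Write $z=(x,v)$ and $b=(v,E)$. Let $0\le g\le f$ solve the linear equation $\partial_tg+\diverg_z(bg)=0$. Cutting off at infinity in $x$ and $v$ shows that
\begin{equation}\label{test}
\frac{d}{dt}\int\phi\, g\,dz=\int (b\cdot\nabla\phi)\, g\,dz
\end{equation}
for every $\phi\in C^1(\R^6)$ such that $|\phi|+|\nabla_x\phi|\le C(1+|v|)$ and $\big(|\nabla_v\phi|+\frac{|\phi|}{1+|v|}\big)|E|g\in L^1$. If $g_1,g_2$ are two such solutions with $Eg_i\in L^1$, then $g_1(x,v)g_2(y,w)$ solves the two-particle equation. It may be tested likewise with functions that have bounded velocity gradient and that, with their spatial gradient, are $O(1+|v|+|w|)$.

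\subsection{The quotient of a function by its mollification}
Let $\eta(z)=c\exp(-\sqrt{1+|z|^2})$ have integral one on $\R^6$. Put $\eta_\eps=\eps^{-6}\eta(\cdot/\eps)$ and $w^\eps=\eta_\eps*w$. Then $|\nabla\eta|\le\eta$, and for $w\ge0$
\begin{equation}\label{harnack}
w^\eps(z')\le e^{|z-z'|/\eps}w^\eps(z).
\end{equation}
We need the following local form of \cite[Lemma~4.3]{ADSW}.

\begin{lemma}\label{lem:quot}
If $0\le w\in L^1(\R^6)$, $w\not\equiv0$, and $Q$ is a cube of side $\eps$, then $\int_Q w/w^\eps\le C|Q|$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
On $Q$ we have $w^\eps\ge c|Q|^{-1}\int_Qw$.
\end{proof}

\subsection{A space-time estimate}
Serre's inequality \cite[Theorem~2.3]{Serre}, after cut-off, mollification and Fatou's lemma, states the following. If $A\in L^1(\R^4)$ takes values in the positive semi-definite symmetric $4\times4$ matrices and its row-wise divergence is a finite measure, then
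\begin{equation}\label{serre}
\int_{\R^4}(\det A)^{1/3}\le C\|\operatorname{Div}A\|_{TV}^{4/3}.
\end{equation}
The next lemma is a weighted $L^p$ version of Wang's estimate. For bounded solutions, \eqref{serre} has also been applied with velocity weights \cite{Wu} and to parts of the solution \cite{Kat}.

\begin{lemma}\label{lem:disp}
Let $g$ be as in \eqref{test}, with $\|g(t)\|_{L^q}\le B$ for some $1<q\le\infty$. Let $\omega=\omega(v)\in C^1$ with $0\le\omega\le1$, and put $\varrho=\int\omega g\,dv$. Assume $\|\varrho(t)\|_{L^1}\le m$ and
\[
G=\int_0^T\!\!\int\big(\omega+(|v|+m^{-1/2})|\nabla\omega|\big)|E|g\,dz\,dt<\infty .
\]
Then, with $s=(4+2q')/3$,
\[
\|\varrho\|_{L^s_tL^{s'}_x}^s\le CB^{2q'/3}m^{1/3}(m^{1/2}+G),
\]
where $C$ depends only on $q$ and the bound on the kinetic energy of $f$.
\end{lemma}

\begin{proof}
Let $A=\int(1,v)\otimes(1,v)\,\omega g\,dv$. By \eqref{test}, $\operatorname{Div}_{t,x}A=(S_0,S_1)$ with $\|S_0\|_{L^1}\le m^{1/2}G$ and $\|S_1\|_{L^1}\le G$. Also $\int|v|\omega g\,dz\le Cm^{1/2}$. Divide $(0,T)$ into at most $1+m^{-1/2}G$ intervals $I$ with $\|S_0\|_{L^1(I\times\R^3)}\le m$. The first component of $\operatorname{Div}(1_IA)$ has mass at most $3m$, and the others have mass at most $\mu_I=Cm^{1/2}+\|S_1\|_{L^1(I\times\R^3)}$. Apply \eqref{serre} to $D(1_IA)(\lambda t,x)D$ with $D=\operatorname{diag}(1,\lambda,\lambda,\lambda)$. This gives
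\[
\lambda\int_I\int(\det A)^{1/3}\le C(m+\lambda\mu_I)^{4/3}.
\]
Taking $\lambda=m/\mu_I$ and summing over $I$, we obtain
\begin{equation}\label{det}
\int_0^T\!\!\int(\det A)^{1/3}\le Cm^{1/3}(m^{1/2}+G).
\end{equation}

Where $\varrho>0$ we have $\det A=\varrho^4\det\Theta$, with $\Theta$ the covariance matrix of the probability density $\omega g/\varrho$. By Chebyshev's inequality, half of this probability lies in an ellipsoid of volume $C(\det\Theta)^{1/2}$. Hence $\varrho\le C\|g\|_{L^q_v}(\det\Theta)^{1/(2q')}$, that is,
\[
\varrho^s\le C(\det A)^{1/3}\|g\|_{L^q_v}^{2q'/3}.
\]
Since $s-1=1+2q'/(3q)$, H\"older's inequality in $x$ and \eqref{det} finish the proof.
\end{proof}

\section{Energy conservation assuming the solution is renormalized}\label{sec:ren}

\begin{theorem}\label{thm:ren}
Let $\sigma=\pm1$ and $p>39/25$, and let $f\in X_p$ be a renormalized solution of \eqref{VP}. Then $f$ is a weak solution and $H(t)=H(0)$ for every $t\in[0,T]$.
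\end{theorem}

We may assume $p<\infty$. Take a smooth partition of unity $(\zeta_k)_{k\ge0}$ on $[0,\infty)$, with $\zeta_0$ supported in $[0,2]$ and $\zeta_k$ in $[2^{k-1},2^{k+1}]$. Each $f_k=f\zeta_k(f)$ solves the linear equation, and
\[
0\le f_k\le2^{k+1},\qquad \|f_k(t)\|_{L^1}\le Cm_k,\qquad m_k=2^{-k(p-1)}.
\]
Put $\rho_k=\int f_k\,dv$, $Y_k=\|\rho_k\|_{L^2_{t,x}}$ and $F_k=\int_0^T\!\int|E|\rho_k$. We first estimate these quantities, and then the energy flux.

\begin{lemma}\label{lem:levels}
We have $[\rho]_{7/18}<\infty$. Moreover, there is $\kappa>0$ such that $Y_k\le Cm_k^{\kappa-2/7}$ and $F_k\le Cm_k^{2/7}$.
\end{lemma}

\begin{proof}
Write $2^{2k/3}=m_k^{-\gamma}$, so that $\gamma=\frac{2}{3(p-1)}<\frac{25}{21}$. Apply Lemma~\ref{lem:disp} to $f_k$ with $q=\infty$ and $\omega=(1+|v|^2/R^2)^{-2}$, where $R\ge m_k^{-1/2}$. Then $\varrho$ is bounded and integrable, and $G\le C\iint|E|\varrho\le C\|\varrho\|_{L^2}$. The lemma therefore bounds $\|\varrho\|_{L^2}$ independently of $R$. Letting $R\to\infty$ we find that $Y_k$ and $F_k$ are finite and
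\begin{equation}\label{Yk}
Y_k^2\le Cm_k^{1/3-\gamma}(m_k^{1/2}+F_k).
\end{equation}

Put $Z_k=Y_k/m_k$. Interpolation gives $[\rho_k]_\theta\le Cm_kZ_k^{2\theta}$ for $0\le\theta\le\frac12$. Suppose that $[\rho]_\theta<\infty$ for some $\theta\in[\frac16,\frac7{18}]$; by \eqref{interp} this holds for $\theta=\frac16$. Then \eqref{HLS} gives $F_k\le Cm_kZ_k^{4/3-2\theta}$, and \eqref{Yk} yields
\[
Z_k^2\le Cm_k^{-\gamma-7/6}+Cm_k^{-(\gamma+2/3)/(\theta+1/3)}\le Cm_k^{-(1-\kappa)/\theta},
\]
where
\[
1-\kappa=\max\big\{\tfrac7{18}(\gamma+\tfrac76),\ \tfrac7{13}(\gamma+\tfrac23)\big\}<1 .
\]
Hence $\sum_k[\rho_k]_{\theta'}<\infty$ for $\theta'=\min\{(1+\kappa)\theta,\frac7{18}\}$. After finitely many steps we reach $\theta=\frac7{18}$. Then $Z_k\le Cm_k^{-9(1-\kappa)/7}$ and $F_k\le Cm_kZ_k^{5/9}$, which gives both bounds.
\end{proof}

\begin{lemma}\label{lem:flux}
We have
\[
\int_0^T\!\!\int_{\R^{12}}\frac{|v-w|}{|x-y|^2}f(t,x,v)f(t,y,w)<\infty .
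\]
\end{lemma}

\begin{proof}
For $0<\eps\le1$ let
\[
\Pi_\eps(g_1,g_2)=\eps^{-2}\int_0^T\!\!\int_{|x-y|<\eps}|v-w|\,g_1(t,x,v)g_2(t,y,w).
\]
The region $|x-y|\ge1$ is controlled by the mass and the kinetic energy. It therefore suffices to prove $\Pi_\eps(f,f)\le C\eps^c$ for some $c>0$ and to sum over dyadic $\eps$. We split at a threshold which is a power of $\eps$. Let $K$ be the least index with $m_K\le\eps^{1/3}$.

\emph{Below the threshold.} Let $g=\sum_{k\le K}f_k$, $\rho_g=\int g\,dv$ and $J_g=\int|v|g\,dv$. The kinetic energy bound gives $\|J_g\|_{L^{4/3}_x}\le C\|\rho_g\|_{L^2_x}^{1/2}$. By Young's inequality and Lemma~\ref{lem:levels},
\[
\Pi_\eps(g,g)\le C\eps^{1/4}\int_0^T\|J_g\|_{L^{4/3}}\|\rho_g\|_{L^2}\,dt\le C\eps^{1/4}m_K^{-3/7}\le C\eps^{1/4-1/7}.
\]

\emph{Above the threshold.} We use a kinetic form of the interaction Morawetz identity \cite{CKSTT}. The function $\psi(x)=(\eps^2+|x|^2)^{1/2}$ satisfies $|\nabla\psi|\le1$ and $D^2\psi\ge\eps^2\psi^{-3}I$. For $l\le k$, test the equation for $f_k(x,v)f_l(y,w)$ with $(v-w)\cdot\nabla\psi(x-y)$. This gives
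\[
\frac1\eps\int_0^T\!\!\int_{|x-y|<\eps}|v-w|^2f_kf_l\le Cm_l(m_k^{1/2}+F_k)+Cm_k(m_l^{1/2}+F_l)\le Cm_k^{2/7}m_l .
\]
Also $\int_0^T\!\int_{|x-y|<\eps}f_kf_l\le C\eps^3Y_kY_l$. By the Cauchy--Schwarz inequality,
\[
\Pi_\eps(f_k,f_l)^2\le Cm_k^{2/7}Y_k\,m_lY_l\le Cm_k^\kappa .
\]
The pairs with $k>K$ thus contribute at most $C\sum_{k>K}(k+1)m_k^{\kappa/2}\le C\eps^{\kappa/7}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ren}]
Since $\sum F_k<\infty$, we have $Ef\in L^1$, and $f=\sum f_k$ is a weak solution. Let $\chi(v)=\eps^{-2}(\sqrt{1+\eps^2|v|^2}-1)$, let $\psi$ be as above, and put
\[
H_\eps(t)=\iint\chi(v)f\,dx\,dv+\frac\sigma2\iint\frac{\rho(x)\rho(y)}{\psi(x-y)}\,dx\,dy .
\]
By monotone convergence in each term, $H_\eps(t)\to H(t)$ for every $t$. As $[\rho]_{1/3}<\infty$, inequality \eqref{HLS} allows us to symmetrize the force term in \eqref{test}. We obtain
\[
H_\eps(t)-H_\eps(0)=\frac\sigma2\int_0^t\!\!\int_{\R^{12}}\Big(\frac{\nabla\chi(v)-\nabla\chi(w)}{|x-y|^3}-\frac{v-w}{\psi(x-y)^3}\Big)\cdot(x-y)\,f(x,v)f(y,w).
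\]
The kernel tends to zero pointwise. It is bounded by $2|v-w||x-y|^{-2}$ because $\nabla\chi$ is $1$-Lipschitz. Lemma~\ref{lem:flux} and dominated convergence complete the proof.
\end{proof}

Renormalized solutions in $X_p$ exist for both signs when $p>9/7$, see \cite[Section~2]{ACF}. This gives the following consequence.

\begin{corollary}
Let $\sigma=\pm1$ and $p>39/25$. For every $0\le f_0\in L^p$ with $(1+|v|^2)f_0\in L^1$ there is a global weak solution of \eqref{VP} with datum $f_0$ which conserves energy.
\end{corollary}

\section{Energy conservation assuming only the weak formulation}\label{sec:weak}

\begin{theorem}\label{thm:weak}
Let $\sigma=\pm1$ and $p\ge9/5$. Every weak solution $f\in X_p$ of \eqref{VP} is renormalized, and $H(t)=H(0)$ for every $t\in[0,T]$.
\end{theorem}

We may take $p=9/5$. The commutator lemma of DiPerna and Lions \cite{DL89} would require $\nabla E\in L^1_tL^{9/4}_x$. We can only prove the following.

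\begin{lemma}\label{lem:grad}
Under the assumptions of Theorem~\ref{thm:weak}, $[\rho]_{10/27}<\infty$. In particular $\nabla E\in L^2_tL_x^{27/17}$ and $Ef\in L^1$.
\end{lemma}

\begin{proof}
For $V=2^k$ let $\omega_V(v)=\zeta_k(|v|)$ and $\varrho_V=\int\omega_Vf\,dv$. The energy bound and H\"older's inequality give
\begin{equation}\label{ends}
[\varrho_V]_0\le CV^{-2},\qquad[\varrho_V]_{4/9}\le CV^{4/3}.
\end{equation}
Call $a\ge-1$ admissible if $\iint|E|\varrho_V\le CV^a$ for all $V$. In that case Lemma~\ref{lem:disp} applies with $q=\frac95$, $s=\frac{17}6$, $m=CV^{-2}$ and $G\le CV^a$. Interpolating with the first bound in \eqref{ends}, we get
\begin{equation}\label{boot}
[\varrho_V]_\theta\le CV^{-2+(5+a)\theta},\qquad 0\le\theta\le\tfrac6{17}.
\end{equation}

By \eqref{interp}, $[\rho]_{4/15}<\infty$, and by \eqref{ends}, $[\varrho_V]_{2/5}\le CV$. So $a=1$ is admissible by \eqref{HLS}. Then \eqref{boot} gives $[\rho]_{16/51}<\infty$ and $[\varrho_V]_{6/17}\le CV^{2/17}$. As $\frac{16}{51}+\frac6{17}=\frac23$, the value $a=\frac2{17}$ is admissible. Now \eqref{boot} gives $[\rho]_{6/17}<\infty$ and $[\varrho_V]_{16/51}\le CV^{-1/3}$. So $a=-\frac13$ is admissible, and $[\varrho_V]_{6/17}\le CV^{-6/17}$. Finally $\frac{10}{27}=\frac{17}{21}\cdot\frac6{17}+\frac4{21}\cdot\frac49$, whence $[\varrho_V]_{10/27}\le CV^{-2/63}$, which is summable. The last assertions follow from the Calder\'on--Zygmund inequality and \eqref{HLS}.
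\end{proof}

Lemma~\ref{lem:quot} makes up for the missing integrability. That positivity can enlarge the DiPerna--Lions range was shown, by a Lagrangian argument, by Bru\'e, Colombo and De Lellis \cite{BCDL}. Our exponents lie outside their range in dimension six, so we also use that $E$ depends on three variables only.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Since $bf\in L^1$, we may mollify the equation:
\[
\partial_tf^\eps+b\cdot\nabla f^\eps=r_\eps[f],\qquad r_\eps[g](z)=\int\nabla\eta_\eps(z-z')\cdot(b(z)-b(z'))\,g(z')\,dz' .
\]
By bounded pointwise approximation, it is enough to treat $\beta$ with $\beta'=0$ on some $[L,\infty)$. Multiplying by $\beta'(f^\eps)$, we see that it suffices to prove
\begin{equation}\label{goal}
\int_0^T\!\!\int_{\mathcal B_\eps}|r_\eps[f]|\,dz\,dt\to0,\qquad \mathcal B_\eps=\{|z|\le R,\ f^\eps\le L\},
\end{equation}
for fixed $R$ and $L$. Write $f=\min(f,N)+g$.

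The bounded part $h=\min(f,N)$ is treated as in \cite{DL89}. We have
\[
r_\eps[h](z)=\int\nabla\eta(y)\cdot\frac{b(z)-b(z-\eps y)}{\eps}\,h(z-\eps y)\,dy .
\]
For fixed $y$ the integrand converges in $L^1(\{|z|\le R\})$, with norm at most $CN|y|\eta(y)(1+\|\nabla E\|_{L^{27/17}})$. Hence $r_\eps[h]\to-h\diverg b=0$ in $L^1((0,T)\times\{|z|\le R\})$.

We turn to $g$, at a fixed time. The component $v$ of $b$ contributes at most $C\|g\|_{L^1}$. For $z\in\mathcal B_\eps$ and $\eps\le1$, we have by \eqref{harnack}
\[
g(z')\le L^{1/3}e^{|z-z'|/3\eps}\Big[g^{2/3}\Big(\frac f{f^\eps}\Big)^{1/3}\Big](z'),\qquad e^{-|z-z'|/3\eps}\le Ce^{-|v'|/3}.
\]
So the component $E$ contributes at most
\begin{equation}\label{Epart}
C\int g^{2/3}\Big(\frac f{f^\eps}\Big)^{1/3}D(x)\,e^{-|v|/3}\,dz,\qquad D(x)=\int_{\R^6}e^{-|y|/3}\frac{|E(x+\eps y_1)-E(x)|}{\eps}\,dy,
\end{equation}
where $y=(y_1,y_2)\in\R^3\times\R^3$. The function $\tilde D=D+\eps|\nabla D|$ satisfies $\|\tilde D\|_{L^{27/17}}\le C\|\nabla E\|_{L^{27/17}}$.

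Tile $\R^6$ by cubes $Q$ of side $\eps$. On each cube we use H\"older's inequality with exponents $\frac{27}{10},3,\frac{27}8$. We bound the middle factor by Lemma~\ref{lem:quot}, and the last by the embedding $W^{1,27/17}\subset L^{27/8}$ on a three-dimensional cube. This gives
\[
\int_Qg^{2/3}\Big(\frac f{f^\eps}\Big)^{1/3}D\le C\Big(\int_Qg^{9/5}\Big)^{10/27}\Big(\int_Q\tilde D^{27/17}\Big)^{17/27}.
\]
Summing with the weight $e^{-|v|/3}$, we bound \eqref{Epart} by $C\|g\|_{L^{9/5}}^{2/3}\|\nabla E\|_{L^{27/17}}$, uniformly in $\eps$. Letting $\eps\to0$ and then $N\to\infty$ proves \eqref{goal}. Thus $f$ is renormalized and Theorem~\ref{thm:ren} applies.
\end{proof}

\section{Counterexample for $p<9/7$}\label{sec:counter}

\begin{theorem}\label{thm:counter}
Let $\sigma=-1$. There are $T,h_*>0$ and a spherically symmetric solution $f$ of \eqref{VP} on $[-T,T]$, both weak and renormalized, such that $f\in X_p$ for every $1<p<9/7$ and
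\[
H(t)=H(0)\quad\text{for }t\le0,\qquad H(t)=H(0)-h_*\quad\text{for }t>0 .
\]
\end{theorem}

The solution consists of infinitely many thin shells falling towards the origin. A shell of tiny mass can be bound with energy close to $-h_*$. A heavier shell then ejects it with almost no energy and takes its place. Along an infinite chain of such exchanges, the binding energy emerges from zero mass. Ejection by crossing shells is known in astrophysics \cite{BBB}. In reversed time, our solution resembles the classical picture of a star cluster evaporating at constant energy.

\subsection{Spherical shells}
Spherically symmetric data in $C^1_c$ have unique global classical solutions, which conserve energy \cite{Batt,Rein}. A \emph{particle} is a characteristic starting in the support of the datum. Its angular momentum $\ell=|x\wedge v|$ is constant and will always be positive. Its radius obeys
\begin{equation}\label{radial}
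\ddot r=\frac{\ell^2}{r^3}-\frac{M(t,r)}{r^2},
\end{equation}
where $M(t,r)$ is the mass in the ball $B_r$.

\begin{lemma}\label{lem:local}
Let $f,\tilde f$ be two such solutions and $0<R\le\infty$. If no particle of either solution enters $B_R$ during $[0,t]$, then
\[
\|f(t)-\tilde f(t)\|_{L^1(B_R\times\R^3)}\le C(\tilde f,t)\|f(0)-\tilde f(0)\|_{L^1(B_R\times\R^3)} .
\]
\end{lemma}

\begin{proof}
The difference $g$ solves $\partial_tg+b\cdot\nabla g=(\tilde E-E)\cdot\nabla_v\tilde f$, and $|\tilde E-E|\le|x|^{-2}\|g\|_{L^1(B_R\times\R^3)}$ in $B_R$. The flux of $|g|$ through $\partial B_R$ is outward, so Gronwall's lemma applies.
\end{proof}

With $R=\infty$, this and \eqref{radial} show that trajectories depend continuously on the datum.

Our data will be sums of bumps, and the particles of one bump form a \emph{shell}. Let $\av\cdot$ denote the mass average over a shell, and put $\bar r=\av r$, $\bar\ell=\av\ell$. The \emph{spread} of the shell is the supremum of $|r-\bar r|+|\dot r-\dot{\bar r}|+|\ell-\bar\ell|$ over its particles. Let $\nu_t$ be the radial mass distribution of all other particles. The next lemma says that self-gravity keeps a shell thin, with only polynomial losses.

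\begin{lemma}\label{lem:thin}
There is an absolute constant $C_0$ with the following property. Let $N\ge2$ and $t_1\le N$. Suppose that a shell of mass one satisfies $2/N\le\bar r\le N$ on $[0,t_1]$, that $|\dot{\bar r}|$, $\bar\ell$ and $\nu_t([0,\bar r+1/N])$ are at most $N$ there, and that
\begin{equation}\label{cross}
\int_0^{t_1}\nu_t([\bar r-d,\bar r+d])\,dt\le Nd\qquad\text{for }0<d\le1/N .
\end{equation}
If its initial spread is at most $\delta\le N^{-C_0}$, then its spread is at most $\delta^{1/6}$ on $[0,t_1]$.
\end{lemma}

\begin{proof}
Label the particles by $\alpha$, with probability measure $d\alpha$. Put $\xi=r-\bar r$ and
\[
S_\alpha=\int\sgn(\xi_\alpha-\xi_{\alpha'})\,d\alpha',\qquad g_\alpha=\nu_t([\bar r-|\xi_\alpha|,\bar r+|\xi_\alpha|]).
\]
The shell's own mass inside $r_\alpha$ is $(1+S_\alpha)/2$, and $\av S=0$. So the leading term in $\ddot\xi$ is $-S/(2\bar r^2)$. To remove its dependence on $\bar r$, set $\mu=\bar r^{2/3}$, $y=\xi/\mu$ and $P=\mu\dot\xi-\dot\mu\xi$. While $\sup|\xi|\le1/N$, equation \eqref{radial} gives
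\[
\dot y=\frac P{\mu^2},\qquad\dot P=-\frac S{2\mu^2}+\Omega,\qquad|\Omega|\le N^C\big(\delta+|y|+\av{|y|}+g+\av g\big).
\]
Define
\[
e_\alpha=P_\alpha^2+\int|y_\alpha-y_{\alpha'}|\,d\alpha',\qquad\mathcal E=\av{P^2}+\frac12\iint|y_\alpha-y_{\alpha'}|\,d\alpha\,d\alpha' .
\]
As $\av y=0$, we have $P^2+|y|\le e$ and $\av e\le2\mathcal E$. Initially $e,\mathcal E\le N^C\delta$. On differentiating, the terms containing $S$ cancel, and
\[
\dot{\mathcal E}=2\av{P\Omega},\qquad\dot e\le2|P\Omega|+\mu^{-2}\mathcal E^{1/2}.
\]

Consider the largest interval on which $\mathcal E\le\delta^{9/10}$ and $\sup e\le\delta^{2/5}$. There \eqref{cross} gives $\int g_\alpha\,dt\le N^C\delta^{2/5}$. The particles with $|\xi|\ge d$ have mass at most $N^C\delta^{9/10}/d$. Summing \eqref{cross} over dyadic $d\ge\delta$ therefore gives $\int\av g\,dt\le N^C\delta^{9/10}|\log\delta|$. It follows that
\[
\mathcal E\le N^C(\delta+\delta^{11/10}|\log\delta|),\qquad e\le N^C(\delta^{3/5}+\delta^{9/20}).
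\]
For $C_0$ large these bounds are strictly better than the ones assumed. So the interval is $[0,t_1]$, and the spread is at most $N^C\delta^{1/5}\le\delta^{1/6}$.
\end{proof}

\subsection{The exchange of two shells}
An isolated shell of mass $m$ and spread zero moves by $\ddot r=\ell^2/r^3-m/(2r^2)$. It conserves its \emph{own energy} $\frac m2(\dot r^2+\ell^2/r^2-m/r)$. If this is negative, let $A$ be the largest radius of the orbit, and call $\lambda=\ell^2/(mA)$ its \emph{shape}. The own energy is then $-m^2(1-\lambda)/(2A)$. For a shell of positive spread, these terms refer to $(\bar r,\dot{\bar r},\bar\ell)$.

Two shells of spread zero, with masses $1$ and $\Lambda$ and radii $a$ and $b$, obey the model system
\begin{equation}\label{model}
\ddot a=\frac\lambda{a^3}-\frac{\frac12+\Lambda1_{a>b}}{a^2},\qquad\ddot b=\frac L{b^3}-\frac{\frac\Lambda2+1_{b>a}}{b^2}.
\end{equation}
The \emph{energy} of the inner shell is its own energy. That of the outer shell is its own energy minus $\Lambda/\max(a,b)$. Both are constant between crossings, and their sum is always constant.

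\begin{lemma}\label{lem:exchange}
For every large $\Lambda$ there is $e_0>0$ with the following property. For all $\lambda\in I=[\frac12\Lambda^{-2},2\Lambda^{-2}]$ and $e\in[0,e_0]$ there are $L\in[\Lambda,\Lambda+2]$ and a solution of \eqref{model} on $\R$ such that:
\begin{enumerate}
\item $a(0)=b(0)=1$ and $\dot a(0)=0$. For $t<0$, $b$ is the outer shell and falls with energy zero.
\item There are exactly three crossings, and $\dot a\ne\dot b$ at each of them.
\item After the third, $a$ is the outer shell and recedes with energy $e$, while $b$ is bound with shape in $[0.9\Lambda^{-2},1.1\Lambda^{-2}]$.
\end{enumerate}
These solutions lie in a compact subset of $C^1_{\rm loc}(\R)$ whose members are positive and satisfy (2).
\end{lemma}

\begin{proof}
Take $\dot b(0)=-u$ with $u\in[\frac12,1]$, and $L=\Lambda+2-u^2$. Then (1) holds. All limits below are taken as $\Lambda\to\infty$, uniformly in the parameters.

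Just after $t=0$ we have $b<a$. In the time $s=\Lambda t$, the functions $\Lambda(a-1)$ and $\Lambda(b-1)$ converge in $C^1$ to $-s^2/2$ and $-us+s^2/4$. So there is a second transversal crossing at $s=4u/3+o(1)$. After it, $a$ falls with energy $h=\frac89u^2-\frac12+o(1)$. This is continuous in $u$ and changes sign. Given $0<c_1<c_2$, we can therefore restrict $u$ to an interval on which $h=c^2/(2\Lambda)$, with $c$ ranging over $[c_1,c_2]$. Until the next crossing,
\begin{equation}\label{kepler}
\dot a^2=\frac{c^2}\Lambda+\frac1a-\frac\lambda{a^2},\qquad\dot b^2=\frac{\Lambda+2}b-\frac L{b^2}-\frac{1-\lambda+2h}\Lambda .
\end{equation}
The shell $b$ turns near radius $1$, where $\ddot b>0>\ddot a$, and reaches radius $2$ in time $o(1)$. Meanwhile $a$ keeps falling and $b-a$ increases. A crossing while $b$ rises through $r\in[2,\delta\Lambda^2]$ would require $\dot a\ge\dot b$, and hence $c_2^2/\Lambda+1/r\ge\Lambda/(2r)-2/\Lambda$. This is false for a small fixed $\delta$.

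Now measure lengths in units of $\Lambda^2$ and time $\tau$ in units of $\Lambda^{5/2}$. The two motions \eqref{kepler} converge in $C^1_{\rm loc}(0,\pi)$ to the line $c\tau$ and to the cycloid
\[
B=\sin^2\theta,\qquad\tau=\theta-\sin\theta\cos\theta,
\]
which solves $(B')^2=1/B-1$. The cycloid is strictly concave with $B'(0)=\infty$, so the line meets it exactly once, transversally, where $c=B/\tau$. This yields the third crossing. After it, the energy of $a$ is
\[
\frac1\Lambda\Big(\frac{c^2}2-\frac1B+o(1)\Big)=\frac1{\Lambda B}\Big(\frac{B^3}{2\tau^2}-1+o(1)\Big).
\]
The ratio $B^3/(2\tau^2)$ equals $2/\pi^2<1$ at $\theta=\pi/2$ and tends to $9/8>1$ as $\theta\to0$. Take $c_1=2/\pi$ and $c_2$ large. By continuity in $u$, every final energy $e$ in an interval $[0,e_0]$ is attained, with $e_0$ of order $1/\Lambda$.

After the third crossing $b$ has energy $-\frac12(1-\lambda)-e$. Thus $\dot a^2>2\Lambda/a$ and $\dot b^2<\Lambda/b$, which excludes further crossings. The largest radius of $b$ is $(1+o(1))\Lambda^2$, so its shape is $(1+o(1))\Lambda^{-2}$. Finally, the pairs $(\lambda,u)$ with $c\in[c_1,c_2]$ and final energy in $[0,e_0]$ form a compact set. The solution depends continuously on them by transversality.
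\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
Fix a large $\Lambda$, then a large $k_0$, and put $h_*=\frac12(1-\Lambda^{-2})$. All indices are at least $k_0$. Constants may depend on $\Lambda$ but not on the indices.

\medskip\noindent\emph{Step 1: The data.}
Let $m_k=\Lambda^{-k}$. By \emph{$k$-units} we mean the units $m_k$ of mass, $m_k^2$ of length and $m_k^{5/2}$ of time. They leave the equation and the energy unchanged. Put
\[
R_k=k^3m_k^2,\qquad T_k=k^{9/2}m_k^{5/2},\qquad c_k=\frac{R_k}{T_k}=\Big(\frac{m_k}{R_k}\Big)^{1/2},\qquad w_k=k^{-1}m_k^{-1/2}=k^{1/2}c_k .
\]
Let $\delta_k=k^{-C_1}$ with $C_1=\max(5C_0,126)$.

Shell $k$ has mass $m_k$. In $k$-units, its initial distribution in $(r,\dot r,\ell)$ is a translate of a smooth even bump of spread $\delta_k$ and height $O(\delta_k^{-3})$. A \emph{falling} shell has
\[
\bar r(0)\in[R_k,2R_k],\qquad\dot{\bar r}(0)=-10c_k,
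\]
and $\bar\ell^2\in[\frac14\Lambda^{-2},4\Lambda^{-2}]$ in $k$-units. A \emph{configuration} consists of falling shells $k,\dots,n-1$ and a core shell $n$. In $n$-units the core has $(\bar r,\dot{\bar r},\bar\ell^2)=(1,0,\Lambda^{-2})$ at $t=0$, so its own energy is $-h_*$. The phase volume element is $8\pi^2\ell\,dr\,d\dot r\,d\ell$. Hence the distribution function of shell $k$ satisfies
\begin{equation}\label{height}
0\le f_k\le C\delta_k^{-3}m_k^{-7/2}.
\end{equation}

\medskip\noindent\emph{Step 2: Two bounds valid in every configuration.}

(A) \emph{A falling shell $i$ moves inward with $|v|\le11c_i$ as long as $t\le T_i/8$ and it stays outside $R_i/2$. In particular it lies in $R_i/2\le r\le3R_i$ until time $T_i/25$.}

We argue by induction, starting from the heaviest shell. The shells heavier than $i$ remain outside $R_{i-1}/2>3R_i$ until time $T_{i-1}/25>T_i$. So the enclosed mass is at most $1.1m_i$, and $|E|\le4.4c_i/T_i$ on the shell. The tangential velocities are $o(c_i)$, and (A) follows.

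We say that shell $j$ is \emph{released} at a time $s\le T_{j-1}$ if at that time all its particles satisfy $r\ge j^{5/2}m_j^2$, $\dot r\ge w_j$ and $|v|\le2w_j$.

(B) \emph{After release, the particles of shell $j$ satisfy $\dot r\ge w_j/2$ and $|v|\le2w_j$ for all time. For each $i\le j-2$ they are beyond $3R_i$ by time $T_i/25$.}

Indeed, while $\dot r\ge w_j/2$, a particle passes $3R_i$ before time $T_{j-1}+6R_i/w_j\le T_i/25$. By (A), it therefore encloses mass from shell $i$ only when $r\ge R_i/2$. The total decrease of $\dot r^2/2$ is at most
\begin{equation}\label{escape}
\int\frac M{r^2}\,dr\le\frac{2m_{j-1}}{j^{5/2}m_j^2}+\sum_{i\le j-2}2c_i^2\le Cj^{-1/2}w_j^2 .
\end{equation}
So the lower bound on $\dot r$ persists. The speed decreases along outward motion, which proves (B).

\medskip\noindent\emph{Step 3: Choice of the shells.}
Fix $n$. For $k=n,n-1,\dots,k_0$ we construct a configuration of shells $k,\dots,n$ with the following properties, in which $s_k=T_{k-1}$.
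\begin{itemize}
\item[(a)] Each shell $j>k$ is released at a time $s_j\le T_{j-1}$. For each $j\ge k$, the particles of shell $j$ satisfy $C^{-1}m_j^2\le r\le3R_j$ and $|v|\le Cm_j^{-1/2}$ on $[0,s_j]$.
\item[(b)] On $[0,T_{k-1}]$, in $k$-units, shell $k$ has spread at most $k^{-21}$, and the integral in \eqref{cross} is at most $Ckd$ for $d\le k^{-5}$.
\item[(c)] On $[T_k,T_{k-1}]$, shell $k$ lies inside all the others, its shape is in $I$, and its own energy is within $2\sum_{j\ge k}j^{-2}$ of $-h_*$.
\end{itemize}
By (c), the orbit of shell $k$ has largest radius in $[\frac12m_k^2,2m_k^2]$.

Let $k=n$, and use $n$-units. While the spread is at most $n^{-20}$, the mean obeys the equation of an isolated shell up to an error $O(n^{-20})$. Its own energy thus changes by $O(n^{-15})$ up to time $T_{n-1}$. Lemma~\ref{lem:thin} with $N=n^5$ improves the spread to $n^{-21}$, and (a)--(c) follow by continuity.

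Now suppose that the shells $k+1,\dots,n$ have been chosen. Over a bounded number of periods, the mean of shell $k+1$ stays close to a periodic orbit. So there is a time $t_0=T_k/9+O(m_k^{5/2})$ at which it is at an outer turning point. Take the solution $(a,b)$ of Lemma~\ref{lem:exchange}, scaled and translated to match this mean at $t_0$, for which the final energy of $a$ is $(k+1)^{-2}$. Let $t_1<t_0$ be the time at which $b=m_k^2$. Then $t_1\in[T_k/10,T_k/8]$. Add a falling shell $k$ with the angular momentum of $b$ and with initial mean radius $R\in[R_k,2R_k]$, still to be chosen.

\emph{The earlier exchanges are unaffected.} In the old configuration only released particles reach the sphere $r=4R_{k+1}$ before time $T_k/25$, and they cross it outward. Suppose that in the new one there is a first time, not later than $T_k/25$, at which a particle lies on this sphere with $\dot r\le0$. Up to that time the two solutions agree inside the sphere, by Lemma~\ref{lem:local}. By (A) the particle is not from shell $k$. So it has been released, contradicting (B). Hence the solutions agree inside the sphere until $T_k/25$. In particular (a) persists for $j\ge k+2$. By (B), these shells stay beyond $3R_k$ after time $T_k/25$. Shell $k+1$ therefore moves as before until shell $k$ reaches it.

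We now follow shell $k$ until time $T_{k-1}$, and shell $k+1$ until its release. Errors are measured in $k$-units. We work on the largest interval on which both spreads are at most $k^{-20}$, and remove this restriction at the end. After time $T_k/25$, the two means obey the scaled system \eqref{model} up to an error $O(k^{-20})$ when the shells do not overlap, and $O(1)$ when they do.

\emph{The fall.} The inward speed of the mean of shell $k$ increases until its radius is $m_k^2$, because self-gravity dominates the centrifugal force. Call this time $t(R)$. It is continuous in $R$, and $t(R_k)\le T_k/10$. By (A), $t(2R_k)\ge T_k/8$. We choose $R$ with $t(R)=t_1$. The energy of shell $k$ is $O(k^{-3})$ at time $T_k/25$, and it changes by $O(k^{-15})$ between then and $t_1$. So at time $t_1$ the positions and velocities of both means are within $O(k^{-3})$ of those of $(a,b)$.

\emph{The exchange.} Consider the time interval which starts at $t_1$ and ends when $a=10m_k^2$. It contains the three crossings and has bounded length in $k$-units. Let $X(t)$ be $k^{-3}$ plus the largest distance, up to time $t$, between the means and $(a,b)$. While $X$ is small, the true and the model accelerations differ by $O(X)$, except when $|a-b|\le CX$. By transversality and compactness, the exceptional times up to $t$ have measure $O(X(t))$, and at those times the difference is $O(1)$. Hence the velocities differ by $O(X(t))$, and
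\[
X(t)\le Ck^{-3}+C\int_{t_1}^tX .
\]
So both positions and velocities stay within $O(k^{-3})$ of the model.

\emph{The release.} From now on the two shells are disjoint, and their energies change by $O(k^{-15})$. Shell $k+1$ has energy $(k+1)^{-2}+O(k^{-3})$. It reaches the radius $2(k+1)^{5/2}m_{k+1}^2$ within time $O(k^{7/2}m_k^{5/2})$, hence before $T_k$. There $\dot r^2$ and $|v|^2$ equal $(2+O(k^{-1/2}))w_{k+1}^2$, so it is released. Shell $k$ stays bound with shape in $I$. Its own energy differs from that of shell $k+1$ before the exchange by $(k+1)^{-2}+O(k^{-3})\le2k^{-2}$. This gives (a) and (c).

\emph{The spreads.} Let $d\le k^{-5}$. By (A) and (B), a particle of a shell $j\ge k+2$ spends time at most $Ckd$ within distance $d$ of the mean of shell $k$. A particle of one of the shells $k,k+1$ comes within distance $d$ of the mean of the other only near the three crossings. There the relative speed is bounded below, so the time spent is at most $Cd$. Together with (b) for shell $k+1$, this bounds the integral in \eqref{cross} by $Ckd$ for both shells. Lemma~\ref{lem:thin} thus applies to shell $j\in\{k,k+1\}$, in $j$-units, with $N=j^5$. It bounds the spread by $j^{-21}$. By continuity the restriction on the spreads is never reached, neither during the fall for any $R$ nor afterwards. This proves (b) and completes the induction.

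\medskip\noindent\emph{Step 4: The limit for $t\ge0$.}
Let $f^n=\sum_{k=k_0}^nf_k^n$ be the solution just constructed, and let $T=T_{k_0}$. By (A) and (B), a falling shell $k$ has kinetic energy at most $Ck^{-2}$ unless $T_k/25<t<T_{k-1}$. At any time this exception concerns a bounded number of shells. By (a) and (B), every shell has kinetic energy at most $C$. So the kinetic energy of $f^n$ is bounded uniformly in $n$ and $t$.

At $t=0$, the interaction energy of a falling shell $i$ with a shell $j\ge i$ has modulus at most
\begin{equation}\label{pairs}
2m_im_j/R_i=2i^{-3}\Lambda^{i-j},
\end{equation}
which is summable. Hence the conserved energies $H^n$ of $f^n$ are bounded, and so are the potential energies.

For fixed $k$, the functions $f_k^n$ satisfy \eqref{height} and are supported in a fixed compact subset of $\{x\ne0\}$, where $|E^n|\le C|x|^{-2}$ is bounded. They are thus weakly equicontinuous in time. Along a subsequence, $f_k^n(t)\rightharpoonup f_k(t)$ for all $k$ and $t$. Put $f=\sum f_k$. As $\sum m_k<\infty$, the enclosed masses converge pointwise, and so $E^n\to E$ boundedly away from the origin. Hence each $f_k$ solves the linear equation with the field of $f$. By \eqref{height},
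\[
\|f_k(t)\|_{L^p}^p\le C\delta_k^{-3(p-1)}m_k^{1-\frac72(p-1)},
\]
which decays geometrically for $p<9/7$. Thus $f\in X_p$ for these $p$.

Fix $t>0$. For $j$ large, uniformly in $n$, shell $j$ has been released by time $t/2$. At time $t$ it lies in $r\ge1$ and has kinetic energy at most $2j^{-2}$. So the light shells contribute uniformly little to the energy, and $H^n\to H(t)$.

At $t=0$, on the other hand, the energy of the falling shells converges to $H(0)$, by (A) and \eqref{pairs}. Their interaction with the core tends to zero by \eqref{pairs}, and the energy of the core tends to $-h_*$. So $H^n\to H(0)-h_*$. We conclude that $H(t)=H(0)-h_*$ for $0<t\le T$.

\medskip\noindent\emph{Step 5: Negative times and conclusion.}
Remove the core from $f^n(0)$ and solve backward in time. While all particles recede, shell $i$ stays outside $R_i/2$. As in \eqref{escape}, $\dot r^2/2$ then decreases on shell $j$ by at most $2.2c_j^2+\sum_{i<j}2c_i^2\le3c_j^2$. So all particles recede forever, with $8c_j\le|\dot r|\le|v|\le11c_j$, and \eqref{pairs} holds for all $t\le0$. We pass to the limit along a further subsequence, as in Step 4. This extends each $f_k$ to a solution on $[-T,T]$. The light shells now contribute uniformly little to the energy for all $t\le0$, so $H(t)=H(0)$ there.

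By \eqref{interp}, $E\in L^\infty_tW^{1,1}_{\rm loc}$. The partial sums of $\sum f_k$ are bounded solutions of the linear equation, so they are renormalized \cite{DL89}. They converge to $f$ in $L^1$, and therefore $f$ is renormalized.

Finally, we bound $\int|E^n|\,dt$ along a particle of shell $k$. On $[0,s_k]$ the enclosed mass is at most $Cm_k$ by (A), so (a) gives the bound $Cm_k^{-3}T_{k-1}$. After release \eqref{escape} gives $Cw_k$, and negative times give $Cc_k$ in the same way. Hence $\|Ef_k\|_{L^1}\le Ck^{9/2}m_k^{1/2}$, which is summable. So $Ef\in L^1$, and $f$ is also a weak solution. \qed

\begin{remark}
By \cite[Corollary~2.3]{ACF}, this solution is transported by a measure-preserving flow and conserves all the integrals $\iint\Phi(f)\,dx\,dv$ with $\Phi\ge0$. It also satisfies the energy inequality. These properties therefore do not imply energy conservation. Reversing time gives a solution which gains energy.
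\end{remark}

\end{document}
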